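\documentclass[12pt]{article}
\usepackage{latexsym,amsmath,amssymb,amsfonts}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eproof}{{\mbox{\ }~\hfill\mbox{\large $\Box$}\par\vskip 10pt}}
\newcommand{\pf}{\noindent{\bf Proof}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\cH}{\mathcal{H}}

\title{Strong unique continuation property for time fractional diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the strong unique continuation property for time fractional diffusion equations of order $0<\alpha<1$ with time dependent Lipschitz coefficients and zero initial data. Unique continuation from open sets is proved for all $0<\alpha<2$, with coefficients which are only H\"older continuous in time. Two counterexamples with smooth potentials show that the main hypotheses are needed. The strong property fails for every $1<\alpha<2$ in two or more dimensions. For every $0<\alpha<1$, even unique continuation from open sets fails if the initial condition is dropped.
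\end{abstract}

\section{Introduction}\label{sec1}

This paper deals with the unique continuation property (UCP) and the strong unique continuation property (SUCP) for the operator
$$
P=\partial_t^\alpha+\sum_{j=1}^Jq_j(t,x)\partial_t^{\alpha_j}-\sum_{k,l=1}^na_{kl}(t,x)\partial_{x_k}\partial_{x_l},\qquad 0<\alpha_j<\alpha<2,
$$
where the time derivatives are Caputo derivatives and $J=0$ is allowed. Let $\Omega\subset\R^n$ be a connected open set. We consider
\begin{equation}\label{eq}
\begin{cases}
|Pu|\le M(|u|+|\nabla u|)&\mbox{a.e. in }(0,T)\times\Omega,\\
u=0&(t<0).
\end{cases}
\end{equation}
The matrix $A=(a_{kl})$ is real and symmetric, the $q_j$ may be complex, and on $[0,T]\times\Omega$ we assume that
\begin{equation}\label{coef}
\begin{gathered}
\nu_1|\xi|^2\le A\xi\cdot\xi\le\nu_2|\xi|^2,\qquad |q_j|\le M,\\
|A(t,x)-A(s,y)|+\sum_j|q_j(t,x)-q_j(s,y)|\le M(|t-s|^\gamma+|x-y|),
\end{gathered}
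\end{equation}
where $\nu_1>0$ and
$$
\gamma=\frac\alpha3\quad(0<\alpha\le1),\qquad\gamma=\frac{\alpha}{4-\alpha}\quad(1\le\alpha<2).
$$
Since $\gamma<1$, Lipschitz coefficients are included. So are equations in divergence form and bounded measurable lower order terms.

Such equations model slow diffusion in porous media when $\alpha<1$, and waves in viscoelastic media when $\alpha>1$. For $\alpha=1/2$, Carleman estimates were obtained in \cite{XCY}, \cite{CLN} by reduction to a differential operator. Lin and Nakamura \cite{LN1} proved UCP for $\partial_t^\alpha-\Delta$ with lower order terms, for all $0<\alpha<1$ and zero initial data. In \cite{LN2} they treated $0<\alpha<2$, with $A\in C^\infty$ and positive constants $q_j$. In \cite{LN3} UCP is stated without the initial condition; we return to this below. For time independent coefficients and arbitrary initial data, there are results in one space dimension (\cite{LY}, \cite{LLY}) and under a homogeneous boundary condition (\cite{JLLY}). For parabolic equations SUCP is well understood: Koch and Tataru \cite{KT} proved it for coefficients which are Lipschitz in $x$ and $C^{1/3}$ in $t$. We know of no earlier result on SUCP for \eqref{eq} with $\alpha\ne1$ and $n\ge2$.

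To state our results, put $H^{\alpha,2}(\R^{1+n})=H^\alpha(\R;L^2(\R^n))\cap L^2(\R;H^2(\R^n))$, and let $\cH$ be the subspace of functions which vanish for $t<0$. A solution of \eqref{eq} is required to satisfy $\chi u\in\cH$ for all $\chi\in C_0^\infty((-\infty,T)\times\Omega)$. This is the local form of the class used in \cite{LN1}, \cite{LN2}. We write $B_r(x_0)$ for the open ball and $B_r=B_r(0)$.

\begin{theorem}[SUCP]\label{thmS}
Let $0<\alpha<1$ and $x_0\in\Omega$. Assume \eqref{coef} and that $t\mapsto A(t,x_0)$ is Lipschitz. If a solution of \eqref{eq} satisfies
\begin{equation}\label{flat}
\int_0^T\!\!\int_{B_r(x_0)}|u|^2dxdt=O(r^k)\quad(r\to0)\quad\mbox{for every }k,
\end{equation}
then $u=0$ in $(0,T)\times\Omega$.
\end{theorem}

\begin{theorem}[UCP]\label{thmW}
Let $0<\alpha<2$ and assume \eqref{coef}. If a solution of \eqref{eq} vanishes in $(0,T)\times\omega$ for a nonempty open set $\omega\subset\Omega$, then it vanishes in $(0,T)\times\Omega$.
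\end{theorem}

Theorem \ref{thmW} contains the uniqueness theorems of \cite{LN1} and \cite{LN2}. At $\alpha=1$ our exponent $\gamma$ agrees with that of \cite{KT}. Lipschitz continuity in $x$ cannot be replaced by H\"older continuity even in the elliptic theory \cite{Plis}.

It is natural to expect that SUCP holds for all $0<\alpha<2$, and that the initial condition is unnecessary, as for the heat equation. Both expectations are false.

\begin{theorem}\label{thmC1}
Let $1<\alpha<2$ and $n\ge2$. There are complex valued $u,V\in C^\infty((-\infty,1]\times\overline{B_1})$ such that
$$\partial_t^\alpha u-\Delta u=Vu,\qquad u=0\ \ (t\le0),$$
all derivatives of $u$ vanish on $\{x=0\}$, and $u\not\equiv0$. There is also a real valued example if a smooth real first order term is allowed.
\end{theorem}

\begin{theorem}\label{thmC2}
Let $0<\alpha<1$. There are real valued $U,V\in C^\infty([0,1]\times\R)$ such that $u(t,x)=U(t^\alpha,x)$ satisfies
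$$
\frac1{\Gamma(1-\alpha)}\int_0^t(t-s)^{-\alpha}\partial_su(s,x)ds-\partial_x^2u=Vu,\qquad u=0\ \ (x\le0),
$$
and $u(t,2^{-k})>0$ for all $t\in[0,1]$ and all large $k$.
\end{theorem}

The condition $n\ge2$ in Theorem \ref{thmC1} is necessary. If $n=1$, then \eqref{flat} forces the Cauchy data at $x_0$ to vanish, and Theorem \ref{thmW} applies to $u\mathbf{1}_{\{x>x_0\}}$ and $u\mathbf{1}_{\{x<x_0\}}$.

The function in Theorem \ref{thmC2} belongs to $H^{\alpha,2}((0,1)\times(-1,1))$, because $t^\alpha\in H^\alpha(0,1)$, and it gives an example in every dimension. Therefore the ``classical UCP'' of \cite[Theorem 1.2]{LN3} does not hold as stated. In the proof of Proposition 2.1 there, the commutator of the operator with a cutoff function is taken to be supported where the cutoff varies. In the original variables, however, that cutoff depends on $t$, and $\partial_t^\alpha$ is nonlocal.

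We do not know whether $\gamma$ is optimal, nor whether the Lipschitz condition on $A(\cdot,x_0)$ can be weakened.

Our proofs use no change of variables involving $t$ and no pseudo-differential calculus. We use weights which decrease in time, so that the memory terms are controlled by Young's inequality, and we freeze the coefficients on small boxes. This kind of localization goes back to H\"ormander \cite{H1}; see also \cite{KT}. The use of a weight which degenerates at $t=T$ is borrowed from the parabolic theory \cite{Ves}. For SUCP we first improve \eqref{flat} to exponential decay and then apply a second Carleman estimate, as Regbaoui \cite{Reg} did for elliptic equations. The counterexamples use the gluing method of Pli\'s and Cohen (see \cite[Section 13.6]{H2} and \cite{Mesh}). Theorem \ref{thmC1} is analogous to Alinhac's examples \cite{Ali} for elliptic operators with complex coefficients.

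Section \ref{sec2} collects the facts we need on fractional derivatives. Section \ref{sec3} contains subelliptic estimates for constant coefficients, from which two Carleman estimates are derived in Section \ref{sec4}. Theorems \ref{thmS} and \ref{thmW} are proved in Section \ref{sec5}. The last two sections give the counterexamples and can be read independently of the rest.

\section{Fractional derivatives and decreasing weights}\label{sec2}

All functions of $t$ in this section, except cutoff functions, vanish for $t<0$. Let $e_\sigma=t_+^{\sigma-1}/\Gamma(\sigma)$, continued analytically in $\sigma$ as a distribution. Then $e_\sigma*e_{\sigma'}=e_{\sigma+\sigma'}$, $te_\sigma=\sigma e_{\sigma+1}$ and $\partial_t^\beta f=e_{-\beta}*f$. For $\mu\ge0$, the operator $e^{-\mu t}\partial_t^\beta e^{\mu t}$ is the Fourier multiplier $(\mu+i\tau)^\beta$.

Let $w\ge0$ be nonincreasing on $[0,T)$ and put $\|f\|_w=\|wf\|_{L^2(0,T)}$. Since $w|k*f|\le|k|*|wf|$, we have
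\begin{equation}\label{young}
\|k*f\|_w\le\|k\|_{L^1}\|f\|_w.
\end{equation}
Fix $\theta_0\in C_0^\infty((-1,1))$ with $0\le\theta_0\le1$ and $\theta_0=1$ on $[-1/2,1/2]$.

\begin{lemma}\label{lemT}
Let $f\in H^\alpha(\R)$ and $\theta(t)=\theta_0((t-t_0)/d)$. The following hold with constants depending only on $\alpha$, $\beta$ and $\theta_0$.

{\rm(a)} For $0\le\beta<\alpha$ and $\ell>0$,
$$\|\partial_t^\beta f\|_w\le C\ell^{-2(1-\beta/\alpha)}\big(\|\partial_t^\alpha f\|_w+\ell^2\|f\|_w\big).$$

{\rm(b)} For $0<\beta\le\alpha$,
$$|[\partial_t^\beta,\theta]f|\le k_{\beta,d}*|f|+Cd^{-1}|\partial_t^{\beta-1}f|,$$
where the last term is present only if $\beta\ge1$. The kernel $k_{\beta,d}\ge0$ is independent of $t_0$, and $\|k_{\beta,d}\|_{L^1}\le Cd^{-\beta}$. If $\beta<1$, then $k_{\beta,d}(s)\le Cd^{-1}s^{-\beta}$.

{\rm(c)} For $0<\beta\le\alpha$ and $\mu\ge0$,
$$\|e^{-\mu t}\partial_t^\beta(\theta f)\|_{L^2(t_0+2d,\infty)}\le Cd^{-\beta}\|e^{-\mu t}\theta f\|_{L^2(\R)}.$$
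\end{lemma}

\pf. By density we may assume that $f$ is smooth. In (a) we may assume $\beta>0$ and, by rescaling $t$, that $\ell=1$. We have
$$
\partial_t^\beta f=e_{\alpha-\beta}*\partial_t^\alpha f=(\theta_0e_{\alpha-\beta})*\partial_t^\alpha f+k*f,\qquad k=\partial_t^\alpha\big((1-\theta_0)e_{\alpha-\beta}\big).
$$
The function $k=e_{-\beta}-e_{-\alpha}*(\theta_0e_{\alpha-\beta})$ is smooth and is $O(t^{-1-\beta})$ at infinity. So both kernels are integrable, and \eqref{young} gives (a).

For (b), write
$$[\partial_t^\beta,\theta]f(t)=\big\langle e_{-\beta}(s),(\theta(t-s)-\theta(t))f(t-s)\big\rangle.$$
If $\beta<1$, we can take $k_{\beta,d}=Cs^{-1-\beta}\min(1,s/d)$. The case $\beta=1$ is trivial. If $\beta>1$, we use
$$\theta(t-s)-\theta(t)=-s\theta'(t)+O\big(\min(s/d,s^2/d^2)\big).$$
The first term gives $\beta\theta'\partial_t^{\beta-1}f$. The second gives the kernel $k_{\beta,d}=Cs^{-1-\beta}\min(s/d,s^2/d^2)$.

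Finally, $|\partial_t^\beta(\theta f)|\le C(s^{-1-\beta}\mathbf{1}_{\{s\ge d\}})*|\theta f|$ for $t\ge t_0+2d$. This implies (c).
\eproof

\section{Subelliptic estimates}\label{sec3}

In this section $A_0$ is a constant real symmetric matrix with eigenvalues in $[\nu_1,\nu_2]$, $L_0=\nabla\cdot A_0\nabla$, and $\|\cdot\|$ is the $L^2$ norm. If $\alpha<1$, we put $\vartheta=\pi/2$ and $c_\vartheta=1$. If $\alpha\ge1$, we fix $\vartheta\in(\alpha\pi/2,\pi)$ and put $c_\vartheta=6/\cos^2(\vartheta/2)$. Let $\Sigma$ be the closed sector $|\arg z|\le\vartheta$. Then
\begin{equation}\label{sector}
|z+X|\ge\cos(\vartheta/2)(|z|+X)\qquad(z\in\Sigma,\ X\ge0).
\end{equation}
All constants below are independent of $A_0$, $z\in\Sigma$ and $\lambda$. Given a positive function $\ell(x)$, we write
$$\langle f\rangle=\ell^2|f|+\ell|\nabla f|+|\nabla^2f|.$$

\begin{lemma}\label{lemE}
Let $W$ and $\ell$ be smooth and positive on an open set, with $|\nabla W|\le C\ell W$, $|\nabla^2W|\le C\ell^2W$ and $|\nabla\ell|\le C\ell^2$. For $f\in H^2$ with compact support in this set,
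$$\|W(\langle f\rangle+|zf|)\|\lesssim\|W(z-L_0)f\|+\|W\ell^2f\|.$$
\end{lemma}

\pf. By \eqref{sector} and Plancherel's theorem applied to $Wf$,
$$\|W\nabla^2f\|+\|Wzf\|\lesssim\|W(z-L_0)f\|+\|W\ell\nabla f\|+\|W\ell^2f\|.$$
Integration by parts gives $\|W\ell\nabla f\|\le\epsilon\|W\nabla^2f\|+C_\epsilon\|W\ell^2f\|$ for every $\epsilon>0$, and the lemma follows.
\eproof

\begin{lemma}\label{lemA}
Let $\Lambda=\lambda|x|^{-\kappa}$ and $\ell=\Lambda/|x|$, where $\kappa>0$ satisfies
\begin{equation}\label{kappa}
(\kappa+2)\nu_1>(1+c_\vartheta)\nu_2.
\end{equation}
For large $\lambda$ and $f\in H^2$ with compact support in $B_1\setminus\{0\}$,
$$\|\Lambda^{-1/2}e^\Lambda(\langle f\rangle+|zf|)\|\lesssim\|e^\Lambda(z-L_0)f\|.$$
\end{lemma}

\pf. Put $w=e^\Lambda f$. Then $F=e^\Lambda(L_0-z)f=Sw+Kw$, where
$$
S=L_0+A_0\nabla\Lambda\cdot\nabla\Lambda-\Re z,\qquad K=-2A_0\nabla\Lambda\cdot\nabla-(L_0\Lambda)-i\Im z
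$$
are symmetric and antisymmetric, respectively. The constant $z$ drops out of their commutator, and $\|F\|^2\ge2\Re(Sw,Kw)$ becomes
$$
\|F\|^2\ge\int4\Lambda''(A_0\nabla w,A_0\nabla\bar w)+\big(4\Lambda''(A_0\nabla\Lambda,A_0\nabla\Lambda)-L_0^2\Lambda\big)|w|^2.
$$
With $a=\Lambda|x|^{-2}=\ell^2/\Lambda$ and $\hat x=x/|x|$, we have $\nabla\Lambda=-\kappa\ell\hat x$ and $\Lambda''=\kappa a((\kappa+2)\hat x\otimes\hat x-I)$. Set
$$X=\int aA_0\nabla w\cdot\nabla\bar w,\qquad Y=\int a(A_0\nabla\Lambda\cdot\nabla\Lambda)|w|^2.$$
Using $|A_0\xi|^2\le\nu_2A_0\xi\cdot\bar\xi$ and $\Lambda\ge\lambda$, we obtain
\begin{equation}\label{comm}
\|F\|^2\ge4\kappa\big\{((\kappa+2)\nu_1-\nu_2)Y-\nu_2X\big\}-C\lambda^{-2}Y.
\end{equation}

Next we multiply $F$ by $a\bar w$ and integrate by parts. Since $|\nabla a|\lesssim a\ell/\lambda$ and $\|aw\|^2\lesssim Y/\lambda$, this gives
$$
X+z\int a|w|^2=Y-iZ+E,\qquad|E|\lesssim\lambda^{-1/2}(X+Y+\|F\|^2),
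$$
where $Z=2\Im\int a(A_0\nabla\Lambda\cdot\nabla w)\bar w$ satisfies $|Z|\le2\sqrt{XY}$. If $\vartheta=\pi/2$, we take the real part. Otherwise we use \eqref{sector} to get $\cos(\vartheta/2)X\le Y+2\sqrt{XY}+|E|$. In both cases $X\le c_\vartheta(Y+|E|)$.

Together with \eqref{comm} and \eqref{kappa}, this shows $Y\lesssim\|F\|^2$ for large $\lambda$. Since $Y\simeq\|\Lambda^{-1/2}e^\Lambda\ell^2f\|^2$, Lemma \ref{lemE} with $W=\Lambda^{-1/2}e^\Lambda$ completes the proof.
\eproof

If $\alpha<1$, any given $\kappa>0$ satisfies \eqref{kappa} once $\nu_2/\nu_1$ is close to $1$. The next lemma also depends on $\Re z\ge0$.

\begin{lemma}\label{lemB}
Let $\Re z\ge0$, $\rho=(A_0^{-1}x\cdot x)^{1/2}$ and $\ell=\lambda/|x|$, where $\lambda\in\frac n2+\frac34+\mathbf{N}$ and $\lambda\ge4$. For $f\in H^2$ with compact support in $\R^n\setminus\{0\}$,
$$\lambda^{-1}\||x|^2\rho^{-\lambda}(\langle f\rangle+|zf|)\|\lesssim\||x|^2\rho^{-\lambda}(z-L_0)f\|.$$
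\end{lemma}

\pf. By Lemma \ref{lemE} and a linear change of variables, it suffices to show $\lambda\||x|^{-\lambda}f\|\lesssim\||x|^{2-\lambda}(z-\Delta)f\|$. Put $|x|=e^s$ and $\sigma=\lambda-2$, and expand $|x|^{n/2-1}f$ in spherical harmonics. The claim reduces to
\begin{equation}\label{ode}
\sigma\|e^{-(\sigma+1)s}y\|\le2\|F\|,\qquad F=e^{-(\sigma+1)s}(y''-m^2y-ze^{2s}y),
\end{equation}
for $y\in C_0^\infty(\R)$ and $m=k+n/2-1$, $k=0,1,\dots$. By the choice of $\lambda$, either $m\ge\sigma+5/4$ or $|m|\le\sigma+1/4$.

In the first case put $w=e^{-(\sigma+1)s}y$. Then \eqref{ode} follows from
$$-\Re(F,w)=\int|w'|^2+\big(m^2-(\sigma+1)^2+e^{2s}\Re z\big)|w|^2\ge\frac\sigma2\|w\|^2.$$

In the second case put $w=e^{-\sigma s}y$. Then $F=F_1+F_2$ with
$$F_1=e^{-s}(w''+(\sigma^2-m^2)w)-(\Re z)e^sw,\qquad F_2=2\sigma e^{-s}w'-i(\Im z)e^sw.$$
Integration by parts gives
\begin{align*}
\Re(F_1,F_2)&=2\sigma\int e^{-2s}\big(|w'|^2+(\sigma^2-m^2)|w|^2\big),\\
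\Re(F_2,e^{-s}w)&=2\sigma\|e^{-s}w\|^2.
\end{align*}
The second identity implies $\|F_2\|\ge2\sigma\|e^{-s}w\|$. Hence
$$\|F\|^2\ge4\sigma(\sigma+\sigma^2-m^2)\|e^{-s}w\|^2\ge\sigma^2\|e^{-s}w\|^2,$$
which proves \eqref{ode}.
\eproof

\section{Carleman estimates}\label{sec4}

Let $0\in\Omega$, and extend the coefficients to $t<0$ by their values at $t=0$. We write $\|\cdot\|_E$ for the norm of $L^2(E)$ and $\|\cdot\|_T$ for that of $L^2((0,T)\times\R^n)$. We put
$$[v]=\langle v\rangle+|\partial_t^\alpha v|,\qquad\|v\|_*=\big\||v|+|\nabla v|+|\nabla^2v|+|\partial_t^\alpha v|\big\|_T.$$
Let $\cH(R)$ be the set of $v\in\cH$ which vanish for $x$ outside a compact subset of $B_R\setminus\{0\}$. No condition is imposed at $t=T$.

Choose $\mu_0\ge1$ so large that for $\Re s\ge\mu_0$ and all $(t,x)$,
\begin{equation}\label{symbol}
z=s^\alpha+\sum_jq_j(t,x)s^{\alpha_j}\in\Sigma,\qquad|z|\ge|s|^\alpha/2.
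\end{equation}
Fix $p>0$ with $1+2/p<1/\gamma$, and let $\psi(t)=(T-t)^{-p}+\mu_0t$.

\begin{lemma}\label{lemC1}
Let $0<\alpha<2$. Let $\kappa$, $\Lambda$ and $\ell$ be as in Lemma \ref{lemA}, and put $\phi=\Lambda(x)-\psi(t)$. There is $r_0>0$ such that for all large $\lambda$ and all $v\in\cH(r_0)$,
\begin{equation}\label{carl1}
\|\Lambda^{-1/2}e^\phi[v]\|_T\lesssim\|e^\phi Pv\|_T+\|v\|_*.
\end{equation}
The radius $r_0$ can be taken uniform when the origin is moved within a compact subset of $\Omega$.
\end{lemma}

\pf. We first choose the scales. Let $\epsilon\in(0,1)$ be small; the implicit constants below do not depend on it. For $r=2^{-k}r_0$, $k\ge0$, put
$$
\Lambda_r=\lambda r^{-\kappa},\qquad\ell_r=\Lambda_r/r,\qquad h=\epsilon^{-1}r\Lambda_r^{-1/2},\qquad d=r\Lambda_r^{-1/(2\gamma)}.
$$
Since $\gamma\ge\alpha/3$, we have $d^{-\alpha}\le r^{2-\alpha}\Lambda_r^{-1/2}\ell_r^2$. If $\alpha\ge1$, then $1/(2\gamma)=2/\alpha-1/2$, and so $d^{-1}\ell_r^{-2/\alpha}=r^{2/\alpha-1}\Lambda_r^{-1/2}$. Hence we can take $r_0=r_0(\epsilon)$ so small that $B_{4r_0}\subset\Omega\cap B_1$ and
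\begin{equation}\label{scales}
\begin{gathered}
h+d^\gamma\le\epsilon\Lambda_r^{-1/2},\qquad h^{-1}=\epsilon\Lambda_r^{-1/2}\ell_r,\qquad d^{-\alpha}\le\epsilon\Lambda_r^{-1/2}\ell_r^2,\\
d^{-1}\ell_r^{-2/\alpha}\le\epsilon\Lambda_r^{-1/2}\quad\mbox{if }\alpha\ge1.
\end{gathered}
\end{equation}
Define $T_r$ by $(T-T_r)^{-p}=2^{\kappa+1}\Lambda_r$. For large $\lambda$ we have $h\le r/4$ and $T_r>0$. By the choice of $p$ we also have
\begin{equation}\label{psi}
4d\le T-T_r,\qquad d^2\psi''(t)\lesssim1\quad(t\le T_r+2d).
\end{equation}
Let $D_r=\{r/2\le|x|\le r\}$ and $D_r'=\{r/4\le|x|\le2r\}$. On $D_r'$ we have $\Lambda\simeq\Lambda_r$ and $\ell\simeq\ell_r$.

We now prove an estimate on one box. Fix $(t_0,x_0)\in[0,T_r]\times D_r$ and put
$$
Q=\{|t-t_0|<d/2\}\times B_{h/2}(x_0),\qquad Q'=\{|t-t_0|<2d\}\times B_h(x_0),
$$
$$f=\theta_0((t-t_0)/d)\,\theta_0(|x-x_0|/h)\,v.$$
Let $P_0$ be $P$ with its coefficients frozen at $(t_0,x_0)$. Put $\mu=\psi'(t_0)\ge\mu_0$ and $\phi_0=\Lambda-\psi(t_0)-\mu(t-t_0)$. By \eqref{psi}, $|\phi-\phi_0|\lesssim1$ on $Q'$.

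Below, $\beta$ runs over $\alpha,\alpha_1,\dots,\alpha_J$. We apply Lemma \ref{lemA} to the Fourier transform in $t$ of $e^{-\mu t}f$, using \eqref{symbol} with $s=\mu+i\tau$. This gives
\begin{equation}\label{frozen}
\Lambda_r^{-1/2}\Big\|e^{\phi_0}\Big(\langle f\rangle+\sum_\beta|\partial_t^\beta f|\Big)\Big\|_{\R^{1+n}}\lesssim\|e^{\phi_0}P_0f\|_{\R^{1+n}}.
\end{equation}
Outside $Q'$, the function $P_0f$ can be nonzero only for $t\ge t_0+2d$. By Lemma \ref{lemT}(c), this region contributes at most $Cd^{-\alpha}\|e^{\phi_0}f\|_{\R^{1+n}}$. On $Q'$, \eqref{coef} gives
$$|(P-P_0)f|\lesssim(h+d^\gamma)\Big(|\nabla^2f|+\sum_\beta|\partial_t^\beta f|\Big).$$
By \eqref{scales}, both errors are absorbed if $\epsilon$ is small. So the right hand side of \eqref{frozen} can be replaced by $\|e^\phi Pf\|_{Q'}$.

The function
$$R_rv=\sum_\beta k_{\beta,d}*|v|+d^{-1}\sum_{\beta\ge1}|\partial_t^{\beta-1}v|$$
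does not depend on $(t_0,x_0)$. By Lemma \ref{lemT}(b) and \eqref{scales}, we have $[v]\le[f]+CR_rv$ on $Q$, and $|Pf|\lesssim|Pv|+\epsilon\Lambda^{-1/2}[v]+R_rv$ on $Q'$. Therefore
\begin{equation}\label{box}
\|\Lambda^{-1/2}e^\phi[v]\|_Q\lesssim\big\|e^\phi\big(|Pv|+\epsilon\Lambda^{-1/2}[v]+R_rv\big)\big\|_{Q'}.
\end{equation}

It remains to sum. Cover $[0,T_r]\times D_r$ by boxes $Q$ such that the $Q'$ have bounded overlap. Summing the squares, we get \eqref{box} with $(0,T_r)\times D_r$ and $(0,T)\times D_r'$ in place of $Q$ and $Q'$. The weight $w=e^{-\psi}$ is decreasing. So for each $x\in D_r'$, \eqref{young}, Lemma \ref{lemT}(a) and \eqref{scales} give
$$\|R_rv(\cdot,x)\|_w\lesssim\epsilon\Lambda^{-1/2}\|[v](\cdot,x)\|_w.$$
On $(T_r,T)\times D_r$ we have $\phi\le-\Lambda$ and $\ell\le\Lambda^{1+1/\kappa}$, so $e^\phi\ell^2$ is bounded there. Summing the squares over all $r$, we arrive at
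$$\|\Lambda^{-1/2}e^\phi[v]\|_T\lesssim\|e^\phi Pv\|_T+\epsilon\|\Lambda^{-1/2}e^\phi[v]\|_T+\|v\|_*.$$
For small $\epsilon$ this is \eqref{carl1}.
\eproof

The second estimate has a weight with only a polynomial singularity.

\begin{lemma}\label{lemC2}
Let $0<\alpha<1$ and let $A(\cdot,0)$ be Lipschitz. Fix $N\ge2$ with $N(1-\alpha_j/\alpha)\ge1$ for all $j$. Put
$$\rho(t,x)=(A(t,0)^{-1}x\cdot x)^{1/2},\qquad W=|x|^2\Big(\frac{T-t}{\rho(t,x)}\Big)^\lambda,\qquad\ell=\frac\lambda{|x|}.$$
If $T$ is small, then for all large $\lambda\in\frac n2+\frac34+\mathbf{N}$ and all $v\in\cH(\lambda^{-N})$,
\begin{equation}\label{carl2}
\lambda^{-1}\|W[v]\|_T\lesssim\|WPv\|_T+\|v\|_T.
\end{equation}
\end{lemma}

\pf. We have $|\partial_t\log\rho|\le C_1$ for some $C_1\ge1$. Let $T\le1/(2C_1)$. Then $W$ and $\tilde W=W/(T-t)$ are nonincreasing in $t\in[0,T)$. The implicit constants below do not depend on $T$. Let $P'$ be $P$ without the terms $q_j\partial_t^{\alpha_j}$.

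For $t_0\in[0,T)$ put $d=(T-t_0)/\lambda$, $f=\theta_0((t-t_0)/d)v$ and
$$Q=\{|t-t_0|\le d/2\}\times\R^n,\qquad Q'=\{|t-t_0|<2d\}\times\R^n.$$
On $Q'$ we have $W\simeq W_0:=W(t_0,\cdot)$ and $d^{-1}\simeq\lambda/(T-t)$. Lemma \ref{lemB} with $A_0=A(t_0,0)$ and $z=(i\tau)^\alpha$ gives
$$\lambda^{-1}\|W_0[f]\|_{\R^{1+n}}\lesssim\|W_0(\partial_t^\alpha-L_0)f\|_{\R^{1+n}}.$$
On the support of $f$ we have $|A-A_0|\lesssim(T+\lambda^{1-N})\lambda^{-1}$. So for small $T$ and large $\lambda$ we can replace $\partial_t^\alpha-L_0$ by $P'$. Lemma \ref{lemT}(b), (c) and $d^{-\alpha}\le d^{-1}$ then give
$$\lambda^{-1}\|W[v]\|_Q\lesssim\|WP'v\|_{Q'}+\lambda\|\tilde W(|v|+k*|v|)\|_{Q'},\qquad k(s)=s^{-\alpha}\mathbf{1}_{(0,1)}(s).$$
Take $t_0=T-T(1-\frac1{2\lambda})^j$, $j\ge0$. The corresponding $Q$ cover $[0,T)\times\R^n$, and the $Q'$ have bounded overlap. Summing the squares and using \eqref{young}, we obtain
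$$\lambda^{-1}\|W[v]\|_T\lesssim\|WP'v\|_T+\lambda\|\tilde Wv\|_T.$$

Fix a small $\epsilon>0$. Where $|x|^2\le\epsilon(T-t)$, we have $\lambda\tilde W\le\epsilon\lambda^{-1}W\ell^2$, so this part of the last term is absorbed. On the rest of the support of $v$, we have $\lambda\tilde W\le\lambda\epsilon(\sqrt{\nu_2}|x|/\epsilon)^\lambda\le1$ for large $\lambda$. Finally, $\ell\ge\lambda^N$ on the support of $v$. Hence Lemma \ref{lemT}(a) gives $\|W(P-P')v\|_T\lesssim\lambda^{-2}\|W[v]\|_T$, which is absorbed as well.
\eproof

\section{Proof of Theorems \ref{thmS} and \ref{thmW}}\label{sec5}

We may replace $T$ by any smaller number. After cutting $u$ off at later times, we can thus assume that $\chi u\in\cH$ for all $\chi\in C_0^\infty(\Omega)$. Write $Q_r=(0,T)\times B_r$. Integration by parts gives
\begin{equation}\label{grad}
\|\nabla u\|_{Q_r}^2\lesssim\|u\|_{Q_{2r}}\big(\|\nabla^2u\|_{Q_{2r}}+r^{-2}\|u\|_{Q_{2r}}\big).
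\end{equation}
We apply the Carleman estimates to $v=\chi u$, where $\chi=\theta_0(|x|/R)-\theta_0(|x|/\epsilon)$ and $\epsilon<R/2$. By \eqref{eq},
\begin{equation}\label{cut}
|Pv|\le M(|v|+|\nabla v|)+C(|\nabla\chi|+|\nabla^2\chi|)(|u|+|\nabla u|).
\end{equation}

\begin{lemma}\label{lemX}
Let $\kappa$ and $r_0$ be as in Lemma \ref{lemC1}. If a solution of \eqref{eq} satisfies $\|u\|_{Q_r}=O(\exp(-cr^{-\delta}))$ as $r\to0$ for some $c>0$ and $\delta>\kappa$, then $u=0$ in $Q_{r_0/2}$.
\end{lemma}

\pf. Use \eqref{carl1} with $R=r_0$. Since $\Lambda^{-1/2}\ell\ge\lambda^{1/2}$, the first term in \eqref{cut} is absorbed for large $\lambda$. For fixed $\lambda$, the contribution of the inner cutoff tends to zero as $\epsilon\to0$, by \eqref{grad} and $\delta>\kappa$. Hence
$$\|e^{\lambda|x|^{-\kappa}}e^{-\psi}u\|_{Q_{r_0/2}}\le C(u)e^{\lambda(r_0/2)^{-\kappa}}.$$
The lemma follows on letting $\lambda\to\infty$.
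\eproof

\noindent{\bf Proof of Theorem \ref{thmW}}. Choose $\kappa$ so large that \eqref{kappa} holds. Consider the set of points of $\Omega$ near which $u$ vanishes over $(0,T)$. It is open and nonempty. By Lemma \ref{lemX} and the local uniformity of $r_0$, it is also closed in $\Omega$. So it equals $\Omega$.
\eproof

\noindent{\bf Proof of Theorem \ref{thmS}}. Let $x_0=0$, and let $T_*\le T$ be the largest number such that $u=0$ for $t<T_*$. Suppose $T_*<T$. After a translation in time, $T_*=0$. By Theorem \ref{thmW}, we reach a contradiction if we show that $u=0$ in $(0,T')\times B_r$ for some $T',r>0$. In particular we may take $T$ small.

Use \eqref{carl2} with $R=\lambda^{-N}$. The first term in \eqref{cut} is absorbed because $\lambda^{-1}\ell\ge\lambda^N$. By \eqref{flat} and \eqref{grad}, we can let $\epsilon\to0$. This gives
$$\||x|^{-2}Wu\|_{Q_{R/2}}\le C(u)(C/R)^\lambda.$$
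Hence there is $C_2\ge2$, independent of $\lambda$, such that
$$\|u\|_{(0,T/2)\times B_r}\le C(u)(C_2r\lambda^N)^\lambda\qquad(r\le\lambda^{-N}/2).$$
For small $r$, take the largest $\lambda\in\frac n2+\frac34+\mathbf{N}$ with $C_2r\lambda^N\le1/e$. We obtain
\begin{equation}\label{exp}
\|u\|_{(0,T/2)\times B_r}=O(\exp(-cr^{-1/N})).
\end{equation}

Now make a linear change of $x$ so that $A(0,0)=I$. This only changes $c$ in \eqref{exp}. Put $\kappa=1/(2N)$. On a small cylinder $[0,T']\times B_{r'}$ with $T'\le T/2$, the ellipticity constants satisfy $(\kappa+2)\nu_1>2\nu_2$. Since $\alpha<1$, this is \eqref{kappa}. Lemma \ref{lemX}, applied on this cylinder, finishes the proof.
\eproof

\section{Proof of Theorem \ref{thmC1}}\label{sec6}

It suffices to take $n=2$. We add up exact solutions with increasing orders of vanishing, and cut each of them off only where another one is much larger. This is possible because $\Re(i\tau)^\alpha<0$. The notation of this section and the next is independent of Sections \ref{sec3}--\ref{sec5}. We use $\partial^\iota$ for a derivative of any order in all the variables.

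\medskip
\noindent{\it Step 1. Exact solutions.} For $m\ge1$ let
$$G_m(w)=\sum_{j\ge0}\frac{m!\,(w/4)^j}{j!\,(m+j)!}=\prod_{l\ge1}\Big(1+\frac w{j_{m,l}^2}\Big),$$
where $j_{m,l}$ are the positive zeros of the Bessel function $J_m$. They satisfy $j_{m,l}>m$ and $\sum_lj_{m,l}^{-2}=1/(4(m+1))$; see \cite[Chapter XV]{Wat}. The series gives $|G_m(w)|\le\exp(|w|^{1/2})$ for all $w$. For $|w|\le m^2/2$, the product gives
\begin{equation}\label{G}
\Big|\log G_m(w)-\frac w{4(m+1)}\Big|\le\frac{|w|^2}{4m^3},\qquad|(\log G_m)'(w)|\le\frac1m.
\end{equation}

Fix $\varsigma\in(1,2/\alpha)$. For a compactly supported function $f(t)$ of Gevrey class $\varsigma$, put
$$
S_m[f](t,x)=\frac{(x_1+ix_2)^m}{2\pi}\int e^{it\eta}G_m\big((i\eta)^\alpha(x_1^2+x_2^2)\big)\hat f(\eta)d\eta.
$$
The integral converges because $1/\varsigma>\alpha/2$. It is smooth in $t$, entire in $x$, and solves $(\partial_t^\alpha-\Delta)S_m[f]=0$. Expanding $G_m$ expresses it as a series in $\partial_t^{\alpha j}f$. Its value at time $t$ therefore depends only on $f|_{(-\infty,t]}$. So $S_m[f]$ is defined for every $f$ of this Gevrey class which vanishes for $t<0$, and it vanishes before $f$ starts.

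\medskip
\noindent{\it Step 2. Parameters.} Choose $p>p_0:=\alpha/(2-\varsigma\alpha)$ so large that there is $q\ge10$ with $8^{(p+1)\alpha/2}<q<8^p$. With a small $b>0$, put
$$
m_k=k^2,\quad r_k=q^{-k},\quad t_k=8^{-k},\quad\tau_k=(bm_k/r_k)^{2/\alpha},\quad\mu_k=t_k^{-p-1}.
$$
From now on $k$ is large. For some $\delta>0$,
\begin{equation}\label{par}
\mu_k\le\tau_k^{1-2\delta},\qquad\tau_k^{\alpha/2}=o(t_k^{-p}).
\end{equation}
Let $\varepsilon=-\frac14b^2\cos(\alpha\pi/2)$, which is positive since $\alpha>1$. By \eqref{G}, if $b$ is small, then
$$
\Big|\log\big|G_{m_k}((i\tau_k)^\alpha\varrho^2r_k^2)\big|+\varepsilon m_k\varrho^2\Big|\le\varepsilon m_k/4\qquad(0\le\varrho\le5).
$$
Define $c_k>0$ by $c_1=1$ and $c_kr_k^{m_k}=e^{10\varepsilon m_k}c_{k-1}r_k^{m_{k-1}}$, and set
$$
\Phi_k(\eta,x)=c_k(x_1+ix_2)^{m_k}G_{m_k}\big((i\eta)^\alpha(x_1^2+x_2^2)\big),\qquad a_k(x)=|\Phi_k(\tau_k,x)|.
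$$
Note that $m_k-m_{k-1}=o(m_k)$. For $|x|=\varrho r_k$ with $1\le\varrho\le5$, the number $\log(a_k/a_{k-1})$ thus differs from $(10-\varrho^2)\varepsilon m_k$ by at most $\varepsilon m_k$. Hence
\begin{equation}\label{dom}
\begin{aligned}
a_{k-1}&\le e^{-5\varepsilon k^2}a_k&&(r_k\le|x|\le2r_k),\\
a_k&\le e^{-5\varepsilon k^2}a_{k-1}&&(4r_k\le|x|\le5r_k).
\end{aligned}
\end{equation}
The sequence $\log(c_kr_k^{m_k})$ has increments $10\varepsilon m_k-m_{k-1}\log q$. So for small $b$,
\begin{equation}\label{size}
c_k\le e^{Ck^3},\qquad e^{-Ck^3}\le a_k(x)\le e^{-ck^3}\quad(r_{k+1}\le|x|\le5r_k).
\end{equation}

Let $\Theta$ be a nondecreasing function of Gevrey class $\varsigma$, with $\Theta=0$ on $(-\infty,1]$ and $\Theta=1$ on $[2,\infty)$. Let $g(t)=\exp(-t^{-p})$ for $t>0$ and $g(t)=0$ otherwise. Define
$$
X_k=S_{m_k}\big[c_kg(t)e^{i\tau_kt}\Theta(t/t_k)\big],\qquad Y_k=S_{m_k}\big[c_kg(t)e^{i\tau_kt}\Theta(t/(16t_k))\big].
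$$
Then $X_k=0$ for $t\le t_k$, and $Y_k=0$ for $t\le16t_k=2t_{k-1}$.

\begin{lemma}\label{lemM}
For $t\le1$ and $r_{k+1}\le|x|\le5r_k$,
\begin{gather}
|\partial^\iota X_k|+|\partial^\iota Y_k|\le C_\iota^k\,g(t)a_k(x),\label{up}\\
|X_k|\ge g(t)a_k(x)/2\quad\mbox{if }t\ge2t_k.\label{low}
\end{gather}
For all $t$ and $|x|\le1$,
\begin{equation}\label{early}
|\partial^\iota(X_k-Y_k)|\le C_\iota\,g(48t_k).
\end{equation}
\end{lemma}

\pf. We drop the index $k$ from $m,\tau,\mu,\Phi,a$. Fix $t_*\in[t_k,1]$ and put $h(t)=g(t)\Theta(t/t_k)\big(1-\Theta(\mu(t-t_*))\big)$. For $t$ near $t_*$,
\begin{equation}\label{rep}
X_k(t,x)=\frac1{2\pi}\int e^{it(\tau+\eta)}\Phi(\tau+\eta,x)\hat h(\eta)d\eta.
\end{equation}
On the complex disc of radius $2/\mu$ about any $t\ge t_k$ we have $|g|\le Cg(t)$. By Cauchy's estimates, $|h^{(j)}|\le Cg(t_*)(C\mu)^jj!^\varsigma$. Also $\|h'\|_{L^1}\le Cg(t_*)$, since $h$ is a product of monotone functions. Hence
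\begin{equation}\label{hhat}
|\hat h(\eta)|\le Cg(t_*)\min\big(|\eta|^{-1},\exp(-c|\eta/\mu|^{1/\varsigma})\big).
\end{equation}

Let $y\in\mathbf{C}^2$ satisfy $|y-x|\le r_{k+1}/m$. For $|\eta|\le\tau^{1-\delta}$, the second bound in \eqref{G} gives
$$|\Phi(\tau+\eta,y)|\le Ca(x),\qquad|\Phi(\tau+\eta,x)-\Phi(\tau,x)|\le Cm|\eta|\tau^{-1}a(x).$$
For $|\eta|\ge\tau^{1-\delta}$ we have
$$
|\Phi(\tau+\eta,y)|\le a(x)e^{Cm(1+|\eta/\tau|^{\alpha/2})},\qquad|\eta/\mu|^{1/\varsigma}\ge\tau^{\delta/\varsigma}\max(1,|\eta/\tau|^{\alpha/2}).
$$
Since $m=o(\tau^{\delta/\varsigma})$, this second range contributes $O(\tau^{-1}g(t_*)a(x))$ to \eqref{rep}. The same is true with $y$ in place of $x$ and with any fixed power of $\tau+\eta$ inserted. Cauchy's estimates in $y$ now give \eqref{up} for $X_k$, and the proof for $Y_k$ is the same. Using the bound $|\eta|^{-1}$ of \eqref{hhat} in the first range, we also get
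$$|X_k(t_*,x)-e^{i\tau t_*}\Phi(\tau,x)h(t_*)|\le Cm\tau^{-\delta}g(t_*)a(x).$$
This proves \eqref{low}.

Finally, $X_k-Y_k$ is given by the integral in \eqref{rep} with
$$h=g(t)\big(\Theta(t/t_k)-\Theta(t/(16t_k))\big).$$
This function is supported in $[t_k,32t_k]$, and $|g|\le g(40t_k)$ in a complex $ct_k$-neighborhood of that interval. Hence $|\hat h(\eta)|\le Cg(40t_k)\exp(-c|t_k\eta|^{1/\varsigma})$. For complex $|y|\le2$ we have
$$|\Phi(\tau+\eta,y)|\le\exp\big(Ck^3+2\tau^{\alpha/2}+2|\eta|^{\alpha/2}\big).$$
Moreover $2|\eta|^{\alpha/2}-\frac c2|t_k\eta|^{1/\varsigma}\le Ct_k^{-p_0}$. By \eqref{par} and $p>p_0$, each derivative of $X_k-Y_k$ is at most $g(40t_k)\exp(o(t_k^{-p}))$. This proves \eqref{early}.
\eproof

\noindent{\it Step 3. Gluing.} Put $\chi_k=\Theta(|x|/r_k)$ and $\tilde\chi_k=\Theta(|x|/r_k-3)$. For a large $k_0$, let
$$u=\chi_{k_0+1}X_{k_0}+\sum_{k>k_0}(\chi_{k+1}X_k-\tilde\chi_kY_k).$$
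The $k$th term vanishes for $|x|\le r_{k+1}$, and for $k>k_0$ it equals $X_k-Y_k$ when $|x|\ge5r_k$. By \eqref{size}, \eqref{up} and \eqref{early}, each of its derivatives is $O(e^{-ck^3})$ on $(-\infty,1]\times\overline{B_1}$. So $u$ is smooth, vanishes for $t\le0$, and vanishes to infinite order on $\{x=0\}$.

The cutoffs do not depend on $t$. Hence $F=(\partial_t^\alpha-\Delta)u$ is the sum over $k>k_0$ of the terms $-[\Delta,\chi_k]X_{k-1}$ and $[\Delta,\tilde\chi_k]Y_k$. These are supported, respectively, in
$$Z_k=\{t\ge t_{k-1},\ r_k\le|x|\le2r_k\},\qquad\tilde Z_k=\{t\ge2t_{k-1},\ 4r_k\le|x|\le5r_k\}.$$
On these two sets,
$$u=\chi_kX_{k-1}+X_k-\tilde\chi_kY_k+\sum_{j>k}(X_j-Y_j).$$
There $t\ge8t_k$, so by \eqref{early} each derivative of the last sum is at most $C_\iota g(6t_k)\le C_\iota g(t)\exp(-ct_k^{-p})$.

Let $D=X_k$ on $Z_k$ and $D=X_{k-1}$ on $\tilde Z_k$. From \eqref{dom}, \eqref{size} and Lemma \ref{lemM}, we get $D\ne0$ and
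$$
|\partial^\iota D|\le C_\iota^k|D|,\qquad|\partial^\iota(u-D)|+|\partial^\iota F|\le C_\iota^ke^{-5\varepsilon k^2}|D|\quad\mbox{on }Z_k\cup\tilde Z_k.
$$
If $k_0$ is large, then $|u|\ge|D|/2>0$ on these sets. Define $V=F/u$ on them and $V=0$ elsewhere. Then $V$ is smooth for $x\ne0$, and $|\partial^\iota V|\le C_\iota^ke^{-5\varepsilon k^2}$ on $Z_k\cup\tilde Z_k$. So $V$ is smooth across $x=0$ as well, and $F=Vu$.

For the real example, let $u_1=\Re u$ and $\partial_\omega=x_1\partial_{x_2}-x_2\partial_{x_1}$. Since $\partial_\omega X_k=im_kX_k$, we have $H=u_1^2+(\partial_\omega u_1)^2\ge|D|^2/4$ on $Z_k\cup\tilde Z_k$ for large $k_0$. Then
$$(\partial_t^\alpha-\Delta)u_1=\frac{u_1\Re F}H\,u_1+\frac{(\partial_\omega u_1)\Re F}H\,\partial_\omega u_1,$$
and both coefficients, extended by zero, are smooth for the same reason as $V$.
\eproof

\section{Proof of Theorem \ref{thmC2}}\label{sec7}

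Here we use the fact that a rapidly oscillating initial value stays almost in place and is damped only by a power of its frequency.

Let $E(s)=\sum_{j\ge0}(-s)^j/\Gamma(\alpha j+1)$ be the Mittag-Leffler function at $-s$. The Caputo derivative of $E(t^\alpha\xi^2)$ is $-\xi^2E(t^\alpha\xi^2)$. For $0<\alpha<1$, $E$ is positive on $[0,\infty)$ by \cite{Pol}. In a sector around the positive axis, $E(s)=(\Gamma(1-\alpha)s)^{-1}+O(|s|^{-2})$; see \cite[Chapter 1]{Pod}. Thus
\begin{equation}\label{ML}
E(s)\ge c(1+s)^{-1},\qquad|E^{(j)}(s)|\le C_j(1+s)^{-1-j}\qquad(s\ge0).
\end{equation}
Take a real $a\in C_0^\infty((0.9,1.1))$ with $a=1$ near $1$. With $N=2\pi2^k$, put
\begin{align*}
v_k(s,y)&=\frac1{2\pi}\int e^{iy\xi}E(s\xi^2)\hat a(\xi-N)d\xi,\\
U_k(\sigma,x)&=2^{-k^2}\Re v_k(4^k\sigma,2^kx)\qquad(0\le\sigma\le1).
\end{align*}
Then $U_k(t^\alpha,x)$ solves the equation with $V=0$, and $|\partial^\iota U_k|\le C_\iota^k2^{-k^2}$.

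Let $I_k=\{|x-2^{-k}|\le4^{-k}/6\}$. We claim that for large $k$ and all $\iota$ and $l$,
\begin{gather}
U_k\ge c\,2^{-k^2-4k}\qquad(x\in I_k),\label{big}\\
|\partial^\iota U_k|\le C_{\iota,l}\,2^{-k^2-lk},\qquad\partial^\iota U_k|_{\sigma=0}=0\qquad(x\in I_{k-1}\cup I_{k+1}).\label{small}
\end{gather}

For $|\xi-N|\le N/2$, \eqref{ML} gives $|E(s\xi^2)-E(sN^2)|\le CN^{-1}|\xi-N|E(sN^2)$. Since $\hat a$ decreases rapidly,
$$|v_k(s,y)-e^{iNy}a(y)E(sN^2)|\le CN^{-1}E(sN^2)+CN^{-5}.$$
For $s\le4^k$ we have $E(sN^2)\ge cN^{-4}$. For $y=2^kx$ with $x\in I_k$, we have $a(y)=1$ and $\cos(Ny)\ge1/2$. This proves \eqref{big}.

Next, $\partial_s^j\partial_y^{j'}v_k$ is obtained from $e^{iNy}a(y)$ by the Fourier multiplier $(i\xi)^{j'}\xi^{2j}E^{(j)}(s\xi^2)$. By \eqref{ML}, the $l$th derivative of this multiplier is $O(|\xi|^{2j+j'-l})$, uniformly in $s\ge0$. A dyadic decomposition in $\xi$ shows that its kernel is smooth on $|y|\ge1/10$, with each derivative bounded there uniformly in $s$. For $s=0$ the kernel is supported at the origin. If $x\in I_{k\pm1}$, then $2^kx$ has distance at least $1/10$ from the support of $a$. Repeated integration by parts against $e^{iNy}$ in the convolution now gives \eqref{small}.

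Let $\chi_k(x)$ be smooth, equal to $0$ to the left of $I_k$ and to $1$ to the right of $I_k$, with $|\chi_k^{(j)}|\le C_j4^{jk}$. For a large $k_0$, put
$$U=\chi_{k_0+1}U_{k_0}+\sum_{k>k_0}(\chi_{k+1}-\chi_{k-1})U_k.$$
The series converges with all derivatives, and $U=0$ for $x\le0$. On $I_k$, $k\ge k_0$, we have
$$U=U_k+\chi_kU_{k-1}+(1-\chi_k)U_{k+1},$$
where $U_{k_0-1}$ is read as $0$. By \eqref{big} and \eqref{small}, $U\ge c\,2^{-k^2-4k}$ there.

The function $u=U(t^\alpha,x)$ satisfies $(\partial_t^\alpha-\partial_x^2)u=F(t^\alpha,x)$, where
$$F=[\partial_x^2,\chi_k](U_{k+1}-U_{k-1})\ \mbox{ on }I_k\ (k\ge k_0),\qquad F=0\ \mbox{ elsewhere}.$$
By \eqref{small}, each derivative of $F/U$ is $O(2^{-lk})$ on $[0,1]\times I_k$ for every $l$, and vanishes at $\sigma=0$. So $F/U$, extended by zero, is smooth on $[0,1]\times\R$ and vanishes to infinite order at $\sigma=0$. Therefore $V(t,x)=(F/U)(t^\alpha,x)$ is smooth on $[0,1]\times\R$, and $u$ has all the required properties.
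\eproof

\end{document}
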